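\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ovl}{\overline}
\newcommand{\lrar}{\longrightarrow}
\newcommand{\gen}[1]{\langle #1\rangle}

\DeclareMathOperator{\Qd}{Qd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GU}{GU}
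\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Hom}{Hom}

\title{Finite groups admitting a homotopy representation with rank one isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all finite groups which admit a finite homotopy representation whose isotropy groups have rank at most one. This answers a question of Hambleton and Yal\c{c}\i n. The actions are obtained by multiplying dimension functions defined on the Sylow subgroups. Beyond the known restrictions involving the rank and the groups $\Qd(p)$, we find a short list of obstructions, all caused by the fusion of involutions. For example, $M_{11}$ and the triple cover of $A_7$ admit such an action, while $A_7$ and a solvable group of order $600$ and rank two do not. We also show that every group of odd order and rank $k+1$ admits a finite homotopy representation with isotropy of rank at most $k$.
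\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group. The \textbf{rank} of $G$ is the largest $r$ such that $G$ contains $(C_p)^r$ for some prime $p$. By a theorem of Swan~\cite{Sw2}, the groups of rank at most one are exactly those which act freely on a finite complex homotopy equivalent to a sphere. For groups of larger rank one asks how small the isotropy groups of such an action can be. The first case is that of \textbf{rank one isotropy}, by which we mean that every isotropy group has rank at most one. Actions of this kind are also the starting point of Adem and Smith's construction of free actions on products of two spheres~\cite{AS}.

Hambleton and Yal\c{c}\i n have asked which groups act on spheres with isotropy of a given rank (see~\cite{HY16} and the recent survey~\cite[\S 2]{HY26}). They pose the question in three settings: smooth actions, finite homotopy representations, and finite $G$-complexes homotopy equivalent to a sphere. Here a \textbf{homotopy representation}, in the sense of tom Dieck and Petrie~\cite{tDP}, is a $G$-complex in which every fixed set is homotopy equivalent to a sphere of its own dimension.

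In the last and most flexible setting the rank one case is understood. Building on work of \"Unl\"u~\cite{Unl} and Jackson~\cite{Jac}, Hambleton and Yal\c{c}\i n~\cite{HY17} showed that a group of rank two acts with rank one isotropy if and only if it does not $p'$-involve $\Qd(p)=(C_p)^2\rtimes\SL_2(p)$ for any odd prime $p$. For homotopy representations the known results are partial. The first non-linear example, for $S_5$, was constructed in~\cite{HPY}. Many more were obtained in~\cite{HY16}, under hypotheses on the $2$-fusion and on the ranks of Weyl groups. All of these have isotropy groups of prime power order, and the simple groups for which this is possible are determined in~\cite{HY16}. However, prime power isotropy is a strong requirement: already the abelian group $C_6\times C_6$ has no such homotopy representation with rank one isotropy, although it has a linear one with cyclic isotropy.

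In this paper we will answer the rank one question for homotopy representations, for all finite groups (Theorem~\ref{t:main}). Besides having rank at most two and not $p'$-involving $\Qd(p)$, the group $G$ must satisfy exactly two further conditions. First, it must not contain $A_7$, $\SU_3(q)$ or $\PSU_3(q)$ with $q\geq 5$ prime. The second condition concerns the largest normal subgroup $O$ of odd order, and applies only when $G/O$ is $\PGL_2(q)$ or $(C_{2^n})^2\rtimes S_3$. In that case the commutator of $O$ with a Sylow $2$-subgroup must be cyclic, and must not contain the center of an extraspecial subgroup of order $27$ and exponent $3$.

Our first step is to reduce the problem to one about functions on the set of subgroups of $G$. We show that four necessary conditions on such a function guarantee that a multiple of it is the dimension function of a finite homotopy representation. This is an unstable counterpart of the results of tom Dieck--Petrie~\cite{tDP} and Bauer~\cite{Bau} on differences of dimension functions. We then observe that functions defined on the $p$-subgroups can be combined by taking their \emph{product} over all primes $p$. When the factors are strictly decreasing this product satisfies all four conditions, with no hypothesis on the interaction between different primes. This part of the argument works in every rank, and settles the question of Hambleton and Yal\c{c}\i n for homotopy representations of all groups of odd order (Corollary~\ref{c:odd}).

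Finally, we study the groups of rank two for which no strictly decreasing factor is available at the prime $2$. Here the fusion of involutions forces certain fixed sets to have equal dimensions, and this is the source of the new obstructions. We make no claims about smooth actions, and for isotropy of rank greater than one we give only a sufficient condition.

\section{Preliminaries}\label{s:prelim}

All groups in this paper are finite, and a \textbf{$G$-complex} is a finite $G$-CW-complex. The empty set is regarded as the sphere of dimension $-1$. We write $H_p$ for a Sylow $p$-subgroup of $H$ and $O(H)$ for its largest normal subgroup of odd order.

\subsection{Homotopy representations}

\begin{define}
A \textbf{homotopy representation} of $G$ is a non-empty $G$-complex $X$ such that, for every $H\leq G$, the fixed set $X^H$ is homotopy equivalent to the sphere of dimension $\dim X^H$. Its \textbf{dimension function} is $n_X(H)=\dim X^H+1$.
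\end{define}

As in~\cite{HY26}, we do not require the isotropy groups to be closed under intersection. Note that $X$ has rank one isotropy if and only if $n_X$ vanishes on all subgroups of the form $(C_p)^2$.

\begin{define}\label{d:adm}
Let $d$ be a conjugation invariant function from the subgroups of $G$ to the non-negative rational numbers, with $d(1)>0$. We will say that $d$ is \textbf{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] If $H\leq K$ then $d(H)\geq d(K)$.
\item[(A2)] If $H\lhd K$, $K/H\cong (C_p)^2$ and $H_0,\dots,H_p$ are the subgroups strictly between $H$ and $K$, then
$$ d(H)-d(K)=\sum_{i=0}^p\left(d(H_i)-d(K)\right). $$
\item[(A3)] If $H\leq K$, $H\leq L$ and $d(H)=d(K)=d(L)>0$, then $d(\gen{K,L})=d(H)$.
\item[(A4)] If $H\leq K$, $d(H)=d(K)>0$, and $g$ normalizes $H$ and $K$ with $g^p\in H$ for a prime $p$, then $d(H\gen{g})=d(K\gen{g})$.
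\end{enumerate}
\end{define}

The next lemma is classical. For condition (A3) see~\cite{Lai} and~\cite{HY14}.

\begin{lem}\label{l:necessary}
An inclusion of a subcomplex $Z\subseteq Y$, where both $Z$ and $Y$ are $m$-dimensional and homotopy equivalent to $S^m$, is a homology equivalence. The dimension function of a homotopy representation is admissible.
\end{lem}
\begin{proof}
Since there are no cells above dimension $m$, the inclusion is injective on $\widetilde{H}_m(-;\FF_p)$ for every $p$, and so has degree $\pm1$.

Now let $X$ be a homotopy representation. Condition (A1) is clear, and (A2) is Borel's formula for the action of $K/H$ on $X^H$ (see~\cite[III.4]{tD}). In the situation of (A3), the first part shows that the fundamental cellular cycle of $X^H$ is supported in both $X^K$ and $X^L$. Hence $X^K\cap X^L$ has the same dimension as $X^H$. In the situation of (A4) the pair $(X^H,X^K)$ is acyclic, so by Smith theory the pair $(X^{H\gen{g}},X^{K\gen{g}})$ is $\FF_p$-acyclic.
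\end{proof}

Homotopy representations can be restricted to subgroups and inflated from quotients. They can also be induced.

\begin{lem}[cf.~\cite{tDP}]\label{l:induction}
Let $X_0$ be a homotopy representation of a subgroup $G_0\leq G$. Then $G$ has a homotopy representation $X$ with
$$ n_X(H)=\sum_{HgG_0\in H\backslash G/G_0} n_{X_0}(G_0\cap g^{-1}Hg). $$
In particular, if $X_0$ has rank one isotropy and $G_0$ contains all elements of prime order in $G$, then $X$ has rank one isotropy.
\end{lem}
\begin{proof}
By equivariant simplicial approximation we may assume that $X_0$ is a simplicial complex, without changing the dimensions of its fixed sets. Let $X$ be the barycentric subdivision of the join of the fibers of $G\times_{G_0}X_0\lrar G/G_0$. Then $X^H$ is homeomorphic to the join of the spaces $X_0^{G_0\cap g^{-1}Hg}$.
\end{proof}

\subsection{Stable module categories}

Let $W$ be a group and let $R$ be $\ZZ$, the $p$-adic integers $\ZZ_p$, or a field. An \textbf{$RW$-lattice} is an $RW$-module which is finitely generated and free over $R$. We will work in the derived category of bounded complexes of lattices, with the tensor product over $R$, and write $L[N]$ for $L$ placed in homological degree $N$. A complex is \textbf{perfect} if it is isomorphic to a bounded complex of finitely generated projectives. The quotient by the perfect complexes is the \textbf{stable category}. It is equivalent to the category of lattices modulo projectives, and its morphisms are given by Tate cohomology (see~\cite{Buc}). In particular a perfect lattice is projective. Perfectness can be tested on Sylow subgroups.

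\begin{thm}\label{t:endo}
Let $k$ be an algebraically closed field of characteristic $p$ and let $E$ be an elementary abelian $p$-group.
\begin{enumerate}
\item \textup{(\cite[Chapter 5]{Ben})} Every object in the stable category of $kE$ has a support variety in $E\otimes k$, which contains a non-zero point unless the object is zero. The objects whose variety misses a given non-zero point form a thick tensor ideal. The variety of $k[E/E']$ is $E'\otimes k$.
\item \textup{(\cite{Dade})} Every invertible object in the stable category of $kE$ is of the form $k[t]$.
\item \textup{(\cite{Puig,CMN}, see also~\cite{Maz})} If an object in the stable category of $kW$ is isomorphic to $k$ on every elementary abelian $p$-subgroup, then some positive tensor power of it is isomorphic to $k$.
\end{enumerate}
\end{thm}

A perfect complex $C$ over $\ZZ W$ has a class $[C]$ in the reduced projective class group $\widetilde{K}_0(\ZZ W)$, which is finite~\cite{Sw1}.

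\begin{lem}\label{l:finiteness}
Let $N$ be even and let $\psi$ be a morphism $A\lrar\ZZ[N]$ or $\ZZ[N]\lrar A$ over $\ZZ W$ whose cone $C$ is perfect. Then the cone of $\psi^{\otimes r}$ is perfect and has class $r[C]$.
\end{lem}
\begin{proof}
We first note that the tensor product of two finitely generated projectives is stably free. By~\cite{Sw1} we may assume that they are ideals $I,J\subseteq\ZZ W$ of coprime finite indices. The complex $(I\to\ZZ W)\otimes(J\to\ZZ W)$ is then acyclic, and its terms other than $I\otimes J$ are free.

It follows that for every perfect $C'$ the complex $A\otimes C'$ is perfect, with class $[C']\pm[C\otimes C']=[C']$. Now $\psi^{\otimes r}$ is a composite of $r$ morphisms whose cones are even shifts of complexes of the form $A^{\otimes j}\otimes C$.
\end{proof}

\subsection{Groups of rank two}

Let $P$ be a Sylow $p$-subgroup of $G$. A subgroup $Z\leq P$ is \textbf{strongly closed} if every element of $P$ which is $G$-conjugate to an element of $Z$ lies in $Z$. We will say that $G$ is \textbf{closed at $p$} if $\Omega_1(Z(P))$, the subgroup generated by the central elements of order $p$, is strongly closed. This holds whenever $P$ is abelian. It passes to subgroups containing $P$, and is unaffected by factoring out a normal $p'$-subgroup. Note that $\Omega_1(Z(P))$ lies in every elementary abelian subgroup of $P$ of maximal rank.

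We say that $G$ \textbf{$p'$-involves} $\Qd(p)$ if there are subgroups $K\lhd L\leq G$ with $|K|$ prime to $p$ and $L/K\cong\Qd(p)$. For odd $p$, a \textbf{Heisenberg $p$-group} is an extraspecial group of order $p^3$ and exponent $p$. A \textbf{wreathed} group is one of the form $C_{2^n}\wr C_2$, where we allow $n=1$.

\begin{thm}\label{t:groups}
Let $G$ have rank at most two.
\begin{enumerate}
\item \textup{(\cite{Jac})} If $p$ is odd and $G$ does not $p'$-involve $\Qd(p)$, then $G$ is closed at $p$.
\item \textup{(\cite{ABG}, see also~\cite{Jac})} If $G$ is not closed at $2$, then its Sylow $2$-subgroups are dihedral, semidihedral or wreathed.
\item \textup{(\cite{ABG})} If $G$ is non-abelian simple, then it has $2$-rank two, and is one of $\PSL_2(q)$, $\PSL_3(q)$, $\PSU_3(q)$ with $q$ odd, $\PSU_3(4)$, $A_7$ or $M_{11}$.
\end{enumerate}
\end{thm}

For the automorphism groups, Schur multipliers and involution centralizers of these simple groups we refer to~\cite{Atlas}. We recall that their non-trivial perfect central extensions by groups of odd order are among $\SL_3(q)$, $\SU_3(q)$, $3\cdot A_6$ and $3\cdot A_7$, where $A_6=\PSL_2(9)$. The last two have Heisenberg Sylow $3$-subgroups. We will use the standard facts on coprime action (see~\cite{Gor}) without comment.

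\section{Realization of admissible functions}\label{s:real}

In this section we will prove a converse to Lemma~\ref{l:necessary}, up to a multiple. As in~\cite{tDP} and~\cite{HY16}, we add one orbit type at a time and take joins to remove obstructions. The main obstruction lies in the stable category of a Weyl group, and we deal with it in \S\ref{ss:euler}. Stable module categories are used in a similar way for invertible $G$-spectra in~\cite{Kra}. The induction is carried out in \S\ref{ss:cells}.

\subsection{Euler classes}\label{ss:euler}

\begin{notn}
For a $W$-complex $Y$ we denote by $A(Y)$ the augmented cellular chain complex, graded so that the empty cell has degree $0$. Thus $A(Y*Y')=A(Y)\otimes A(Y')$, and $A(S^{N-1})$ has its homology in degree $N$.
\end{notn}

\begin{pro}\label{p:euler}
Let $n$ be a function on the subgroups of $W$, with values in the non-negative even integers, which satisfies \textup{(A2)}. Let $Y$ be a $W$-complex with $Y^Q\simeq S^{n(Q)-1}$ for all $Q\neq1$, and assume that $N=n(1)>\dim Y+1$. Then for some $r\geq1$ there is a morphism $A(Y)^{\otimes r}\lrar\ZZ[rN]$ with perfect cone.
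\end{pro}
\begin{proof}
Fix a prime $p$ dividing $|W|$, let $k=\ovl{\FF}_p$ and put $A=A(Y)\otimes k$. For a subgroup $Q$ write $A_Q=A(Y^Q)\otimes k$. We claim that $A$ is stably isomorphic to $k[N]$ on every elementary abelian $p$-subgroup $E\neq1$. If $|E|=p$ this holds because $A/A_E$ is free and $k[2]\cong k$, so we assume that $E$ has rank at least two.

Let $\alpha\in E\otimes k$ be non-zero and let $E'\leq E$ be the smallest subgroup with $\alpha\in E'\otimes k$. The complex $A/A_{E'}$ consists of permutation modules whose stabilizers do not contain $E'$, so its variety misses $\alpha$. Since $A_{E'}\cong k[n(E')]$, the object $A$ is invertible modulo the tensor ideal determined by $\alpha$. Hence the variety of the cone of the evaluation map $A^*\otimes A\lrar k$ misses $\alpha$. As $\alpha$ was arbitrary, $A$ is invertible, and by Theorem~\ref{t:endo}(2) it is $k[t]$ for some $t$.

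To compute $t$ we may assume that $E$ has rank two. Let $E_0,\dots,E_p$ be its subgroups of order $p$, and write $H^j(F)=\Hom_{kE}(F,k[j])$ in the derived category. For large $j$ we have $H^j(A)\cong H^{j-t}(E;k)$, which has dimension $j-t+1$. The same holds for $A_{E_i}$ and $A_E$, with $n(E_i)$ and $n(E)$ in place of $t$. Let $F$ be $A$ or one of the $A_{E_i}$. Over the polynomial part of $H^*(E;k)$ the module $H^*(F)$ is torsion-free in large degrees, while $H^*(F/A_E)$ is torsion, because all stabilizers occurring in $F/A_E$ are proper. Hence $H^j(F)\lrar H^j(A_E)$ is injective for large $j$, and so
$$ \dim H^j(A/A_E)=t-n(E),\qquad \dim H^j(A_{E_i}/A_E)=n(E_i)-n(E) $$
for large $j$. The subcomplex $\bigoplus_i A_{E_i}/A_E$ of $A/A_E$ has free quotient. Therefore $t-n(E)=\sum_i(n(E_i)-n(E))$, and $t=N$ by (A2). This proves the claim.

By Theorem~\ref{t:endo}(3) some power of $A[-N]$ is stably trivial over $kW$. Let $L$ be a $\ZZ W$-lattice which represents the same power of $A(Y)[-N]$. Then $L/pL$ is the sum of $\FF_p$ and a projective. Projective summands lift to $\ZZ_p$, so $L\otimes\ZZ_p$ is the sum of a projective and a lattice of rank one with trivial reduction. The square of the latter is trivial. We may therefore choose $r$ such that $A(Y)^{\otimes r}\otimes\ZZ_p$ is stably isomorphic to $\ZZ_p[rN]$ for all $p$ dividing $|W|$.

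The group of stable morphisms $A(Y)^{\otimes r}\lrar\ZZ[rN]$ is finite, and is the product of its $p$-adic analogues. It thus contains a morphism which is invertible at every $p$, and hence invertible. Since $rN$ exceeds the top degree of $A(Y)^{\otimes r}$, Tate cohomology agrees with ordinary cohomology in this degree, and the morphism comes from the derived category.
\end{proof}

\subsection{Construction of the complex}\label{ss:cells}

\begin{thm}\label{t:real}
Every admissible function has a positive multiple which is the dimension function of a homotopy representation.
\end{thm}
\begin{proof}
Let $d$ be admissible. If $d(H)>0$ then by (A3) there is a largest subgroup $\ovl{H}\geq H$ with $d(\ovl{H})=d(H)$. It is normalized by $N_G(H)$, and $\ovl{K}=\ovl{H}$ whenever $H\leq K\leq\ovl{H}$. If $P/H$ is a $p$-subgroup of $N_G(H)/H$, then applying (A4) along a composition series of $P/H$ gives
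\begin{equation}\label{e:smith}
d(P)=d(P\ovl{H}).
\end{equation}

Let $c_0$ be the number of subgroups of $G$ and fix an even integer $D\geq c_0+4$. We only consider multiples $n$ of $d$ whose values are integers divisible by $D$. Let $\J$ be a set of subgroups which is closed under conjugation and passage to overgroups, and which contains all $K$ with $d(K)=0$. A \textbf{partial realization} of $n$ on $\J$, with \textbf{margin} $c$, is a $G$-complex $X$ with isotropy groups in $\J$ such that for all $K\in\J$:
\begin{enumerate}
\item $X^K$ has dimension $n(K)-1$ and is homotopy equivalent to $S^{n(K)-1}$;
\item if $n(K)>0$, the cells of $X^K$ outside $X^{\ovl{K}}$ have dimension at most $n(K)-1-c$.
\end{enumerate}
The empty complex is a partial realization with margin $c_0$ for the smallest $\J$. We will show that if $1\leq c\leq c_0$, then a conjugacy class can be added to $\J$ at the cost of replacing $n$ by a multiple and $c$ by $c-1$. This will prove the theorem.

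Let $H$ be maximal among the subgroups not in $\J$. Put $W=N_G(H)/H$, $N=n(H)$ and $Y=X^H=\bigcup_{K>H}X^K$. Attaching free $W$-cells to $Y$ amounts to attaching $G$-cells of type $G/H$ to $X$, and does not change $X^K$ for $K\in\J$. For $r\geq1$ the complex
$$ X_r=\bigcup_{K\in\J}(X^K)^{*r}\subseteq X^{*r} $$
is a partial realization of $rn$ with margin $c$. The group $W$ acts freely on the complement of $X_r^H$ in $Y^{*r}$, so $A(X_r^H)$ is a subcomplex of $A(Y)^{\otimes r}$ with finite free quotient. We will refer to the replacement of $X$ by $X_r$ as \emph{passing to a join}.

\emph{Case 1: $H=\ovl{H}$.} Here $\dim Y\leq N-1-D$. By Proposition~\ref{p:euler} and Lemma~\ref{l:finiteness}, after passing to a join there is a morphism $\psi:A(Y)\lrar\ZZ[N]$ whose cone is perfect and has trivial class. Attach finitely many free cells of dimension at most $N-2$ to obtain an $(N-3)$-connected complex $Y'$. Then $A(Y')\cong L[N-1]$, where $L=\pi_{N-2}(Y')$ is a lattice. The morphism $\psi$ extends to $A(Y')$, because $A(Y')/A(Y)$ is free and lies in degrees less than $N$. The extended morphism classifies an exact sequence
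$$ 0\lrar\ZZ\lrar F\lrar L\lrar0 $$
in which $F$ is a perfect lattice with trivial class, that is, a stably free module. After attaching free orbits of $(N-2)$-spheres to $Y'$ we may assume that $F$ is free. Attaching free $(N-1)$-cells along the images of a basis of $F$ now gives an $(N-1)$-dimensional complex homotopy equivalent to $S^{N-1}$.

\emph{Case 2: $H<\ovl{H}$.} The subcomplex $Z=X^{\ovl{H}}$ of $Y$ is $W$-invariant and homotopy equivalent to $S^{N-1}$. The cells of $Y$ outside $Z$ have dimension at most $N-1-c$. Indeed, the stabilizer $K$ of such a cell satisfies either $n(K)\leq N-D$ or $\ovl{K}=\ovl{H}$. By~\eqref{e:smith} and Lemma~\ref{l:necessary}, the pair $(Y^Q,Z^Q)$ is acyclic for every non-trivial $p$-subgroup $Q\leq W$. By the Mayer--Vietoris sequence, the singular set of each Sylow subgroup in the pair $(Y,Z)$ is acyclic, and so $C_*(Y,Z)$ is perfect. After passing to a join, $W$ acts trivially on the homology of $Z$, so that $A(Z)\cong\ZZ[N]$. By Lemma~\ref{l:finiteness}, after passing to a further join $C_*(Y,Z)$ has trivial class.

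Put $s=N-1-c$, so that $2\leq s<N-1$. Attach finitely many free cells of dimension at most $s$ to obtain an $(s-1)$-connected complex $Y'$. The homology of $(Y',Z)$ is then a lattice concentrated in degree $s$, and is therefore stably free. It is isomorphic to $H_s(Y')=\pi_s(Y')$. We make it free by attaching free orbits of $s$-spheres, and then kill a basis by free $(s+1)$-cells. The resulting complex is homotopy equivalent to $Z$, and its cells outside $Z$ have dimension at most $N-1-(c-1)$.
\end{proof}

\section{Products of Sylow dimension functions}\label{s:prod}

We now turn to the construction of admissible functions. We will begin in \S\ref{ss:closed} with groups which have a suitable strongly closed subgroup at every prime, and then show in \S\ref{ss:two} how this hypothesis can be replaced at the prime $2$. Both constructions rest on the following observation.

\subsection{Strongly closed subgroups}\label{ss:closed}

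\begin{lem}\label{l:product}
For each prime $p$ let $e_p$ be a non-negative, conjugation invariant function on the $p$-subgroups of $G$ which satisfies \textup{(A1)} and \textup{(A2)}, with $e_p(1)=1$. Then
$$ d(H)=\prod_p e_p(H_p) $$
is a conjugation invariant function which satisfies \textup{(A1)} and \textup{(A2)}.
\end{lem}
\begin{proof}
Only (A2) needs comment. If $K/H\cong(C_p)^2$, then the factors at the primes other than $p$ are constant on the subgroups $L$ between $H$ and $K$. Moreover $L\cap K_p$ is a Sylow subgroup of $L$, and $L\mapsto L\cap K_p$ identifies the subgroups of $K/H$ with those of $K_p/(H\cap K_p)$.
\end{proof}

Let $Z\neq1$ be a strongly closed subgroup of a Sylow $p$-subgroup $P$. For $Q\leq P$ put
\begin{equation}\label{e:local}
e_Z(Q)=\frac{|Z|-|Q\cap Z|}{|Q|\,(|Z|-1)}.
\end{equation}
This is proportional to the dimension of the $Q$-fixed subspace in the kernel of $\CC[P]\lrar\CC[P/Z]$, and so it satisfies (A2). Such representations are also the source of effective characters in~\cite{Jac}. Since $Z$ is strongly closed, $e_Z$ extends to a conjugation invariant function on all $p$-subgroups of $G$. It vanishes on $Q\leq P$ if and only if $Q\geq Z$, and it is \textbf{strict}: if $Q<Q'$ and $e_Z(Q)>0$, then $e_Z(Q')<e_Z(Q)$.

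\begin{pro}\label{p:closed}
Suppose that for every prime $p$ dividing $|G|$ we are given a non-trivial strongly closed subgroup $Z(p)$ of $G_p$. Then $G$ has a homotopy representation in which each $Z(p)$ has empty fixed set.
\end{pro}
\begin{proof}
Apply Lemma~\ref{l:product} to the functions $e_{Z(p)}$. Their product is strict, so (A3) and (A4) hold trivially, and Theorem~\ref{t:real} applies.
\end{proof}

\begin{cor}\label{c:odd}
Let $G$ be a group of rank $k+1$ which has odd order, or which is closed at every prime. Then $G$ has a homotopy representation with isotropy groups of rank at most $k$.
\end{cor}
\begin{proof}
It suffices to find, for each $p$ dividing $|G|$, a non-trivial strongly closed subgroup which lies in all elementary abelian subgroups of $G_p$ of maximal rank. If $G$ is closed at $p$ we take $\Omega_1(Z(G_p))$.

Suppose that $G$ has odd order, so that it is solvable. We may assume that $G$ has no non-trivial normal $p'$-subgroup. A minimal normal subgroup $V$ is then an elementary abelian $p$-group, and it is strongly closed. Let $E$ be an elementary abelian $p$-subgroup of maximal rank. If $E$ acted non-trivially on $V$, the replacement theorem (\cite[\S 9.2]{KS}) would give a $p$-element $x$ with $[V,x]\neq1=[V,x,x]$. This cannot happen in an irreducible module for a group of odd order (\cite[\S 3.8]{Gor}). Hence $E$ centralizes $V$, and by maximality $E$ contains $V$.
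\end{proof}

\begin{rem}\label{r:rank}
The bound $k$ is optimal. If $n_X$ vanishes on all subgroups of rank $k$ in a group $(C_p)^{k+1}$, then by (A2) and descending induction it vanishes on the trivial subgroup.
\end{rem}

\subsection{The prime two}\label{ss:two}

\begin{pro}\label{p:two}
Suppose that for every odd prime $p$ dividing $|G|$ we are given a non-trivial strongly closed subgroup $Z(p)$ of $G_p$. Suppose also that for every involution $t$ the centralizer $C_G(t)$ has a normal $2$-subgroup $T_t$ of rank one, containing $t$, such that $C_G(t)/T_t$ has $2$-rank at most one. Then $G$ has a homotopy representation in which each $Z(p)$ and each subgroup $(C_2)^2$ has empty fixed set.
\end{pro}
\begin{proof}
We may choose the groups $T_t$ compatibly with conjugation. Put $e_2(1)=1$, put $e_2(Q)=1/3$ if $Q$ is a non-trivial subgroup of some $T_t$, and put $e_2(Q)=0$ for all other $2$-subgroups. In the second case $t$ is the unique involution of $Q$. Let us check (A2) for $2$-groups $H\lhd K$. If $H=1$ it reads $1=3\cdot\frac13$, and if $e_2(H)=0$ it is trivial. If $1\neq H\leq T_t$, then $K\leq C_G(t)$ and $(K\cap T_t)/H$ has order $2$ or $4$. In both cases (A2) holds.

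Let $d$ be the product of $e_2$ and the functions $e_{Z(p)}$. By Lemma~\ref{l:product} and Theorem~\ref{t:real}, it remains to verify (A3) and (A4). Suppose that $H<K$ and $d(H)=d(K)>0$. Then each factor takes the same value on $H$ and $K$, so by strictness $|K:H|$ is a power of $2$. If $P<P'$ are Sylow $2$-subgroups of $H$ and $K$, then $K=HP'$, the group $P$ has a unique involution $t$, and $P'\leq T_t$.

To prove (A3), let $J$ be the normal closure of $t$ in $H$ and let $T_0=N_{T_t}(J)$. These depend only on $H$ and $P$. Since $P'$ is cyclic or quaternion, the theorems of Burnside and Brauer--Suzuki (see~\cite{Gor}) give $K=O(K)C_K(t)$. As $O(K)\leq H$, it follows that $J$ is normal in $K$ and lies in $O(K)\gen{t}$. Hence $P'\leq T_0$, and $H=JC_H(t)$ by the Frattini argument. The group $C_H(t)$ normalizes $T_0$, and both normalize $J$, so $HT_0$ is a subgroup. It contains $H$ with index a power of $2$ and has $T_0$ as a Sylow $2$-subgroup. Thus $d(HT_0)=d(H)$. Since $HT_0$ contains every $K$ as above, (A3) follows.

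To prove (A4), let $g$ normalize $H$ and $K$. The index of $H\gen{g}$ in $K\gen{g}$ is a power of $2$. Let $R\leq R'$ be Sylow $2$-subgroups of these two groups, and take $P=R\cap H$ and $P'=R'\cap K$, so that $R'=RP'$. If $e_2(R)=0$ then $e_2(R')=0$. Otherwise $t\in R\leq T_t$, so $R'\leq T_t$ and $e_2(R')=e_2(R)$.
\end{proof}

\section{Homotopy representations with rank one isotropy}\label{s:main}

In this section we will carry out the classification. After stating it in \S\ref{ss:statement}, we describe in \S\ref{ss:structure} the groups which are not covered by Corollary~\ref{c:odd}. The obstructions are established in \S\ref{ss:obs} and the remaining actions are constructed in \S\ref{ss:existence}. Throughout, $S$ is a Sylow $2$-subgroup of $G$, and we write $O=O(G)$ and $\ovl{G}=G/O$.

\subsection{Statement of the classification}\label{ss:statement}

We will say that $\ovl{G}$ is of \textbf{monomial type} if $\ovl{G}\cong(C_{2^n})^2\rtimes S_3$ for some $n\geq1$, with $S_3$ acting faithfully. For $n=1$ this is $S_4$.

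\begin{thm}\label{t:main}
A finite group $G$ admits a homotopy representation with rank one isotropy if and only if the following conditions hold.
\begin{enumerate}
\item $G$ has rank at most two and does not $p'$-involve $\Qd(p)$ for any odd prime $p$.
\item $G$ has no subgroup isomorphic to $A_7$, or to $\SU_3(q)$ or $\PSU_3(q)$ with $q\geq5$ prime.
\item If $\ovl{G}$ is of monomial type or is $\PGL_2(q)$ with $q\geq5$ odd, then $[O,S]$ is cyclic and does not contain the center of any Heisenberg $3$-subgroup of $G$.
\end{enumerate}
\end{thm}

Comparing with Theorem~\ref{t:groups}(3), and noting that $\PSL_3(q)$ contains $\Qd(p)$ for $p\mid q$, we obtain the following.

\begin{cor}
The non-abelian simple groups which admit a homotopy representation with rank one isotropy are $\PSL_2(p)$ for primes $p\geq5$, $\PSL_2(p^2)$ for odd primes $p$, $\PSU_3(3)$, $\PSU_3(4)$ and $M_{11}$.
\end{cor}

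\begin{example}
The group $3\cdot A_7$ satisfies all three conditions, although its quotient $A_7$ does not. Next, let $p\geq5$ and let $S_4$ act on $(C_p)^2$ through the sign character. The solvable group $(C_p)^2\rtimes S_4$ satisfies (1), so by~\cite{HY17} it acts with rank one isotropy on a finite complex homotopy equivalent to a sphere. It violates (3), so no such complex is a homotopy representation.
\end{example}

\subsection{Groups which are not closed at two}\label{ss:structure}

In this subsection $G$ has rank at most two.

\begin{lem}\label{l:dichotomy}
If $G$ is not closed at $2$, then $\ovl{G}$ is almost simple or of monomial type.
\end{lem}
\begin{proof}
We may assume that $O=1$. The center of $S$ is cyclic, since otherwise it would contain all involutions of $S$. Let $V$ be a minimal normal subgroup of $G$. If $V$ is non-abelian then it is simple of $2$-rank two, so $C_G(V)$ has odd order and is trivial. Thus $G$ is almost simple.

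Otherwise $V$ has order $2$ or $4$. In the first case $V=\Omega_1(Z(S))$ would be strongly closed. So $V\cong(C_2)^2$, the group $G$ acts irreducibly on it and $S$ acts non-trivially, which gives $G/C_G(V)\cong S_3$. Among the groups in Theorem~\ref{t:groups}(2), only the wreathed ones have a non-central normal subgroup $(C_2)^2$, and then $C_S(V)\cong(C_{2^n})^2$ is the base. An automorphism of odd order of $C_S(V)$ which fixes $V$ pointwise is trivial, so $C_G(V)$ has a normal $2$-complement by Burnside's theorem. As $O=1$ we get $C_G(V)=C_S(V)$. The normalizer of a Sylow $3$-subgroup is a complement.
\end{proof}

\begin{lem}\label{l:core}
Let $A\leq G$ be an abelian $2$-subgroup whose image in $\ovl{G}$ is normalized by an element of odd order acting without non-trivial fixed points. Then $A$ centralizes $O$.
\end{lem}
\begin{proof}
It suffices to show that $A$ centralizes an $A$-invariant Sylow $p$-subgroup $R$ of $O$ for each $p$. By two Frattini arguments there is an element $y$ of odd order which normalizes both $R$ and $A$, with $[A,y]=A$. By~\cite[Theorem 5.3.13]{Gor}, $R$ has a characteristic subgroup $D$ of exponent dividing $p$ on which every non-trivial $p'$-automorphism of $R$ acts non-trivially. Since $D$ has rank at most two, it is generated by two elements. The action on the Frattini quotient of $D$ thus gives a homomorphism $\rho:A\gen{y}\lrar\GL_2(p)$. The group $\rho(A)=[\rho(A),\rho(y)]$ is an abelian $2$-subgroup of $\SL_2(p)$. It is therefore cyclic, hence centralized by $\rho(y)$, and hence trivial.
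\end{proof}

\begin{cor}\label{c:structure}\
\begin{enumerate}
\item If $\ovl{G}$ is almost simple, then $G$ has a normal quasisimple subgroup $M$ which centralizes $O$, has center of odd order, and maps onto the socle of $\ovl{G}$.
\item If $\ovl{G}$ is of monomial type, then $S$ is wreathed, and its base $A\cong(C_{2^n})^2$ centralizes $O$ and is normal in $G$. The three involutions of $A$ are conjugate in $G$.
\end{enumerate}
\end{cor}
\begin{proof}
Each group in Theorem~\ref{t:groups}(3) contains $A_4$. In case (1), Lemma~\ref{l:core} therefore shows that the image of $C_G(O)$ in $\ovl{G}$ contains the socle. The preimage of the socle in $C_G(O)$ is a central extension by $Z(O)$, and we let $M$ be its derived subgroup.

In case (2), let $A\leq S$ be the subgroup which maps onto $(C_{2^n})^2$. The group $S_3$ acts on $A/A^2$ as $\GL_2(2)$. Hence an involution of $S_3$ interchanges two generators of $A$, and an element of order $3$ acts without non-trivial fixed points. By Lemma~\ref{l:core}, $AO=A\times O$, so $A$ is normal.
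\end{proof}

\begin{notn}\label{n:T}
Let $S$ be wreathed, or dihedral of order at least $8$. We regard $S$ as a group of $2\times2$ matrices, monomial in the first case and real orthogonal in the second, and denote by $T$ the kernel of the determinant. Then $T$ has a unique involution $z$, and $S/T$ is cyclic.

In the two situations of Theorem~\ref{t:main}(3) we put $B=[O,S]$. Here $S$ has a subgroup of index two which centralizes $O$ and does not contain $T$, namely $A$ or $S\cap M$. Hence $B=[O,T]$. Moreover $z$ centralizes $O$, and lies in a subgroup $(C_2)^2$ whose three involutions are conjugate in $G$.
\end{notn}

\subsection{The obstructions}\label{ss:obs}

Let $X$ be a homotopy representation of $G$ with rank one isotropy, and put $d=n_X/n_X(1)$. Then $d$ is admissible and vanishes on all subgroups of rank at least two.

\begin{lem}\label{l:forced}\
\begin{enumerate}
\item If $Z$ is the center of a Heisenberg subgroup of $G$, then $d(Z)=0$.
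\item If $z$ lies in a subgroup $(C_2)^2$ whose involutions are conjugate, and $z\neq1$, then $d(\gen{z})=1/3$.
\item For any subgroup of $G$ which is wreathed, or a dihedral $2$-group of order at least $8$, the corresponding $T$ and $z$ satisfy $d(T)=d(\gen{z})$.
\end{enumerate}
\end{lem}
\begin{proof}
All three parts are instances of (A2). For (1), note that the maximal subgroups of a Heisenberg group have rank two. Part (2) is immediate.

For (3), consider first a dihedral group. Let $t$ be a reflection and let $1\neq C<C'$ be groups of rotations with $|C':C|=2$. Then $C'\gen{t}/C\cong(C_2)^2$, and the two intermediate subgroups other than $C'$ have rank two. So $d(C)=d(C')$, and the claim follows by induction. In a wreathed group, let $T_0$ be the group of diagonal matrices in $T$, let $t$ be the transposition matrix and let $v=\operatorname{diag}(1,-1)$. Either $T_0=\gen{z}$ or $T_0\gen{t}$ is dihedral of order at least $8$, so $d(T_0)=d(\gen{z})$. The subgroups strictly between $T_0$ and $T_0\gen{t,v}$ are $T_0\gen{t}$, $T_0\gen{v}$ and $T$, and the first two have rank two. Hence $d(T)=d(T_0)$.
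\end{proof}

\begin{pro}\label{p:necessity}
The group $G$ satisfies the three conditions of Theorem~\ref{t:main}.
\end{pro}
\begin{proof}
Condition (1) is known (see~\cite{Unl,HY16}), but the argument is short. The bound on the rank follows from Remark~\ref{r:rank}. If $L/K\cong\Qd(p)$ with $|K|$ prime to $p$, then $L$ contains a group $(C_p)^2$ in which every subgroup of order $p$ is the center of a Heisenberg group. By Lemma~\ref{l:forced}(1) and (A2) we would have $d(1)=0$.

Suppose that $G$ contains $A_7$. Let $V$ be the Klein group on $\{1,2,3,4\}$ and let $c=(567)$. Each involution $v\in V$ is the square of an element $r$ which inverts $c$ and generates a dihedral group of order $8$ together with $V$. For instance, if $v=(12)(34)$ we take $r=(1324)(56)$. By Lemma~\ref{l:forced}, the groups $\gen{v}$, $\gen{r}$ and $\gen{crc^{-1}}$ all have value $1/3$. By (A3) so does $\gen{c,r}$, and hence so does $\gen{c,v}$. Applying (A2) to $\gen{c}\lhd\gen{c}\times V$ gives $d(\gen{c})=1$. The same then holds for $(123)$, which contradicts (A2) for $\gen{(123),c}$.

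Suppose that $G$ contains $\SU_3(q)$ or $\PSU_3(q)$, with $q\geq5$ prime. The signed permutation matrices of determinant one form a subgroup $S_4$. By Lemma~\ref{l:forced}, the involution $z=\operatorname{diag}(-1,-1,1)$ and its square root $r\in S_4$ both generate subgroups of value $1/3$. The element $r$ lies in the block subgroup $\SU_2(q)\cong\SL_2(q)$, which centralizes $z$ and is generated by the conjugates of $r$. By (A3), $d(\SU_2(q))=1/3$. But $\SU_2(q)$ contains a group of transvections of order $q$, which is the center of a Heisenberg Sylow $q$-subgroup. This contradicts Lemma~\ref{l:forced}(1), and so condition (2) holds.

Finally, suppose we are in the situation of condition (3). By Notation~\ref{n:T} and Lemma~\ref{l:forced}, every $O$-conjugate of $T$ contains $z$ and has the same value $1/3$ as $\gen{z}$. These conjugates generate a group containing $B=[O,T]$, so $d(B)>0$ by (A3). Hence $B$ does not contain the center of a Heisenberg group, and $B$ has cyclic Sylow subgroups. Its derived subgroup $B'$ is therefore cyclic. Since the automorphism group of $B'$ is abelian, $B=[B,S]$ centralizes $B'$. Thus $B$ is nilpotent, and hence cyclic.
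\end{proof}

\subsection{Construction of the actions}\label{ss:existence}

From now on we assume that $G$ satisfies the conditions of Theorem~\ref{t:main}. By Theorem~\ref{t:groups}(1), $G$ is closed at every odd prime. Unless stated otherwise, we apply Propositions~\ref{p:closed} and~\ref{p:two} with $Z(p)=\Omega_1(Z(P))$, where $P$ is a Sylow $p$-subgroup of the group in question. Every subgroup $(C_p)^2$ then has empty fixed set, and if $P$ is cyclic then so does every non-trivial $p$-subgroup.

In the situation of condition (3), the group $B$ is cyclic and $B=[B,S]$, so $C_B(S)=1$ and
\begin{equation}\label{e:split}
O=B\rtimes C_O(S).
\end{equation}

\begin{pro}\label{p:simple}
If $\ovl{G}$ is $M_{11}$, $\PSU_3(3)$, or one of $\PSL_2(q)$ and $\PGL_2(q)$ with $q\geq5$ odd, then $G$ has a homotopy representation with rank one isotropy.
\end{pro}
\begin{proof}
The group $\ovl{G}$ satisfies the hypothesis of Proposition~\ref{p:two} on involutions. In $\PSL_2(q)$ and $\PGL_2(q)$, the centralizer of an involution $t$ has a cyclic subgroup of index two containing $t$, and we take $T_t$ to be its Sylow $2$-subgroup. In $M_{11}$ and $\PSU_3(3)$ the centralizers are $\GL_2(3)$ and $\GU_2(3)$. We take $T_t$ to be the quaternion subgroup of $\SL_2(3)\cong\SU_2(3)$, and the quotients have Sylow $2$-subgroups $C_2$ and $C_4$.

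If $S$ centralizes $O$, then the preimage of $T_t$ in $G$ is $T_t\times O$, so $G$ satisfies the same hypothesis and we are done. By Corollary~\ref{c:structure} this covers the cases where $\ovl{G}$ is simple.

Let $\ovl{G}=\PGL_2(q)$. We claim that $M$ is simple. Otherwise $M=3\cdot A_6$ and $q=9$. Let $P$ be a Sylow $3$-subgroup of $M$. Some element of $G$ acts on $P/Z(M)\cong\FF_9$ as multiplication by a generator of $\FF_9^\times$. This map has determinant $-1$ over $\FF_3$, so the element inverts $Z(M)=[P,P]$. Since $G=MOS$, it follows that $Z(M)\leq B$, contrary to condition (3).

Thus $MO=M\times O$, and $B$ is normal in $G$. By~\eqref{e:split}, $G/B$ contains $M\times C_O(S)$ with index two. If $p$ divides $|B|$, then the subgroup of order $p$ in $B$ commutes with every $p$-element of $G$. As $G$ has rank at most two, $M\times C_O(S)$ and hence $G/B$ have cyclic Sylow $p$-subgroups. So $G/B$ is closed at all odd primes, and $S$ centralizes $O/B$. We apply Proposition~\ref{p:two} to $G/B$ and inflate to $G$. A subgroup $(C_p)^2$ of $G$ embeds in $G/B$ if $p\nmid|B|$, and has non-trivial image if $p$ divides $|B|$. In both cases its fixed set is empty.
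\end{proof}

\begin{pro}\label{p:monomial}
If $\ovl{G}$ is of monomial type, then $G$ has a homotopy representation with rank one isotropy.
\end{pro}
\begin{proof}
The subgroup $G_0=OS=C_G(z)$ has index three in $G$. The subgroup $K=BT$ is normal in $G_0$, has rank one, and has $z$ as its only involution. We have $G_0/K\cong O/B\times S/T$.

We claim that $G_0/K$ has cyclic Sylow $p$-subgroups for every $p$ dividing $6|B|$. For $p=2$ this is clear. If $p$ divides $|B|$ it follows from~\eqref{e:split} and the bound on the rank. It remains to consider $p=3$ when $3\nmid|B|$. We work in $G/A$, whose Sylow $2$-subgroups have order two. Let $t$ generate $S/A$, let $t'$ be a conjugate of $t$ with a different image in $G/AO\cong S_3$, and let $y$ be the $3$-part of $tt'$. Then $y\notin O$, while $y^3\in O$ is inverted by $t$. Hence $y^3\in B$, and so $y^3=1$. The product $U$ of the conjugates of $B$ is a normal $3'$-subgroup, and both $t$ and $t'$ centralize $O/U$. Therefore $G/AU$ contains $O/U\times C_3$, and $O$ has $3$-rank at most one. This proves the claim.

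The group $G_0/K$ is thus closed at every prime. Let $X_0$ be the homotopy representation of $G_0/K$ given by Proposition~\ref{p:closed}. We inflate it to $G_0$ and induce it to a homotopy representation $X$ of $G$ by Lemma~\ref{l:induction}.

Suppose that $E\cong(C_p)^2$ has a fixed point in $X$. After conjugating $E$, the group $E\cap G_0$ has a fixed point in $X_0$. If $p\nmid 6|B|$ then $E\leq O$ embeds in $G_0/K$, which is impossible. So $p$ divides $6|B|$, and $E\cap G_0\leq K$. It follows that $E\not\leq G_0$, that $Z=E\cap G_0$ has order $p$, and that $p\leq3$. If $p=2$ then $Z=\gen{z}$ and $E\leq C_G(z)$, a contradiction. Hence $p=3$ and $Z\leq B$.

Let $P$ be a Sylow $3$-subgroup containing $E$. If $3$ divides $|O/B|$, then by~\eqref{e:split} the group $P\cap O$ is metacyclic and not cyclic. Its elements of order $3$ then generate a normal subgroup $E_0\cong(C_3)^2$ of $P$, which contains $Z$. The group $E_0E$ has order $27$, is generated by elements of order $3$, and has rank two. It is therefore a Heisenberg group with center $Z$, contrary to condition (3).

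We conclude that $X$ has rank one isotropy, except possibly at the prime $3$ when $3$ divides $|B|$ but not $|O/B|$. In that case the cyclic group $B_3$ is normal in $G$ and acts trivially on $X$, and $\Gamma=G/B_3$ has Sylow $3$-subgroups of order three. Let $n$ be the dimension function of $X$ as a $\Gamma$-complex. Put $d(H)=n(H)$ if $3\nmid|H|$, and $d(H)=0$ otherwise. Conditions (A1), (A2) and (A4) for $d$ follow at once from those for $n$.

To obtain (A3), suppose that $H\leq L\leq\Gamma$, where $3$ divides $|L|$ but not $|H|$. Then $L$ is transitive on $G/G_0$, while $H$ has at least two orbits. In the formula of Lemma~\ref{l:induction} each of these orbits contributes at least $n(L)$, so $n(H)\geq2n(L)$. Hence an overgroup of $H$ with the same positive value of $n$ has order prime to $3$, and (A3) for $d$ follows from (A3) for $n$. By Theorem~\ref{t:real}, a multiple of $d$ is realized by a homotopy representation of $\Gamma$. Since $B_3$ is cyclic, its inflation to $G$ has rank one isotropy.
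\end{proof}

\begin{pro}\label{p:cover}
If $\ovl{G}=A_7$, then $G$ has a homotopy representation with rank one isotropy.
\end{pro}
\begin{proof}
By condition (2) we have $M=3\cdot A_7$. Let $Z=Z(M)$. By the bound on the rank, $Z$ is the only subgroup of order $3$ in $O$. So $O$ has cyclic Sylow $3$-subgroups, and by Burnside's theorem it has a normal $3$-complement $U$. A Sylow $3$-subgroup of $G$ is the central product over $Z$ of a Heisenberg group and a cyclic group, so all elements of order $3$ lie in $M$. By Lemma~\ref{l:induction} we may assume that $G=M\times U$.

We first construct a function on the subgroups of $M$. Let $E\cong(C_3)^2$ be the preimage of $\gen{(567)}$. Choose a Sylow $2$-subgroup $V\gen{r}$ of $M$, where $V$ lies over the Klein group on $\{1,2,3,4\}$ and $r$ lies over $(1324)(56)$. Put $z=r^2$. Then $C_M(z)=EV\gen{r}$ has order $72$, and $V$ centralizes $E$. The subgroup $C_z=[E,r]$ is non-central of order $3$, and $K_z=C_z\rtimes\gen{r}$ is a normal subgroup of $C_M(z)$ of order $12$. Its only subgroups of prime order are $\gen{z}$ and $C_z$. By conjugation we obtain groups $C_v\leq K_v$ for all involutions $v$ of $M$.

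An element over $(123)$ permutes the three involutions of $V$ cyclically. Since it generates a Heisenberg group together with $E$, it also permutes the three non-central subgroups of order $3$ in $E$ cyclically. As the image of $C_v$ in $A_7$ determines the support of $v$, the map $v\mapsto C_v$ is a bijection from the involutions of $M$ to the subgroups of order $3$ which lie over $3$-cycles.

Let $\T$ consist of the groups $K_v$, together with the subgroups of order $3$ which lie over products of two $3$-cycles. Distinct members of $\T$ intersect trivially, and every non-central subgroup of order $2$ or $3$ lies in one of them. For $R\in\T$ the order of $N_M(R)/R$ divides $6$. For $K_z$ this holds because the normalizer is $C_M(z)$. For the other members it holds because $\gen{(123)(456)}$ has a normalizer of order $18$ in $A_7$, and a non-central subgroup of order $3$ is not normal in a Heisenberg group.

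For $H\leq M$ put $\delta(H)=1$ if $H=1$, put $\delta(H)=1/3$ if $1\neq H\leq R$ for some $R\in\T$, and put $\delta(H)=0$ otherwise. Then $\delta$ satisfies (A1) and vanishes on subgroups of rank two. To check (A2), let $K/H\cong(C_p)^2$, so that $p\leq3$. If $H=1$, then exactly three subgroups of order $p$ in $K$ are non-central in $M$, and (A2) holds. If $1\neq H\leq R$, then $K$ normalizes $R$, so $(K\cap R)/H$ has order $p$ or $p^2$, and (A2) holds again. In the remaining case all terms vanish.

For each prime $p\geq5$ dividing $|G|$ let $e_p$ be the function~\eqref{e:local}. As the strongly closed subgroup we take $G_p\cap M$ if $p\in\{5,7\}$, which is central of order $p$ in $G_p$, and $\Omega_1(Z(G_p))$ otherwise. Define
$$ d(H)=\delta(H\cap M)\prod_{p\geq5}e_p(H_p). $$
This function is conjugation invariant, satisfies (A1), and vanishes on all subgroups $(C_p)^2$. Let $K/H\cong(C_p)^2$. If $p\leq3$, then intersecting with $M$ identifies $K/H$ with $(K\cap M)/(H\cap M)$, and (A2) follows from (A2) for $\delta$. If $p\geq5$ and $H\leq L\leq K$, then either $L\cap M=H\cap M$ or $e_p(L_p)=0$, and (A2) follows from (A2) for $e_p$.

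Finally, suppose that $H<K$ and $d(H)=d(K)>0$. By strictness $K=H(K\cap M)$, and $H\cap M$ and $K\cap M$ are non-trivial subgroups of the same $R\in\T$. This $R$ is determined by $H$. Any $H'\geq H$ with $d(H')>0$ satisfies $H'\cap M\leq R$, so it normalizes $R$ and $d(H'R)=d(H')$. Since $K\leq HR$, the choices $H'=H$ and $H'=H\gen{g}$ give (A3) and (A4), the latter being trivial if $d(H\gen{g})=0$. The result now follows from Theorem~\ref{t:real}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The conditions are necessary by Proposition~\ref{p:necessity}. Suppose that they hold. If $G$ is closed at $2$ then Proposition~\ref{p:closed} gives the required action. By Lemma~\ref{l:dichotomy} and Proposition~\ref{p:monomial} we may therefore assume that $G$ is not closed at $2$ and that $\ovl{G}$ is almost simple. Let $M$ be as in Corollary~\ref{c:structure}. We go through the possible socles in Theorem~\ref{t:groups}(3).

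The socle is not $\PSL_3(q)$, since $M$ would then contain $\Qd(p)$. If it is $\PSU_3(q)$ with $q$ odd, then the bound on the rank forces $q$ to be prime, and condition (2) forces $q=3$. If it is $\PSL_2(q)$, then $q$ is a prime or the square of a prime.

The involutory field automorphisms of $\PSU_3(3)$, $\PSU_3(4)$ and $\PSL_2(p^2)$ centralize subgroups of $2$-rank two, and so do not occur in $\ovl{G}$. Likewise $S_7$ has $2$-rank three. The group $\PSU_3(4)$ is closed at $2$. This leaves for $\ovl{G}$ the groups of Propositions~\ref{p:simple} and~\ref{p:cover}, and the extension of $\PSL_2(p^2)$ by the product of the diagonal and field automorphisms. The last group has semidihedral Sylow $2$-subgroups, and all its involutions lie in $\PSL_2(p^2)$. In that case $MO$ contains all elements of prime order in $G$, and we conclude by applying Proposition~\ref{p:simple} to $MO$ and then Lemma~\ref{l:induction}.
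\end{proof}

\end{document}
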